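\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bd}{\partial}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\len}{len}

\title{The Thurston norm under simultaneous Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an irreducible $3$-manifold with boundary tori $P_1,\dots,P_n$, no two of which are joined by an essential annulus. We show that, once finitely many slopes on each $P_i$ are excluded, filling these tori changes the Thurston norm only by the winding numbers of the cores. For a link in a rational homology sphere in which every component links another, norm-minimizing surfaces therefore remain norm-minimizing when capped off, outside finitely many hyperplanes of classes. For two components, the number of exceptional classes is at most $25$ times the number of vertices of the norm ball. This order of growth is optimal, and there is no universal bound: any finite set of classes is exceptional for some link in $S^3$.
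\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a compact orientable $3$-manifold bounded by tori, and let $x$ be the \emph{Thurston norm} on $H_2(X,\bd X;\R)$~\cite{thurston}. If we fill boundary tori of $X$ along the boundary slopes of a norm-minimizing surface, we can cap the surface off with disks. This paper is about when the result is again norm-minimizing. Miller~\cite{miller} studied this for link exteriors under homological hypotheses. Our main theorem needs none, and applies to any number of tori.

For a Dehn filling $\wh X$ of $X$, we write $K_1,\dots,K_n$ for the cores of the filling solid tori. For $\wh\alpha\in H_2(\wh X,\bd\wh X;\R)$, we write $\alpha$ for its restriction to $X$.

\begin{theorem}\label{main}
Let $X$ be a compact, connected, orientable, irreducible $3$-manifold whose boundary is a union of incompressible tori, and let $P_1,\dots,P_n$ be some of these tori. Assume that no incompressible annulus has its boundary on two different $P_i$.

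There is a finite set $E_i$ of slopes on each $P_i$ with the following property. If $\wh X$ is obtained by filling every $P_i$ along a slope outside $E_i$, then $\wh X$ is irreducible and, unless it is a solid torus,
\begin{equation}\label{eq:main}
x(\alpha)=x(\wh\alpha)+\sum_{i=1}^n|\wh\alpha\cdot K_i|\qquad\text{for all }\wh\alpha\in H_2(\wh X,\bd\wh X;\R).
\end{equation}
\end{theorem}

The annulus hypothesis holds whenever $x$ is nondegenerate. For $n=1$ it is vacuous, and \eqref{eq:main} is a theorem of Baker and Taylor~\cite{baker}, who exclude $T^2\times I$ and cable spaces instead of solid torus fillings. Applying their theorem repeatedly gives excluded sets which depend on the slopes already chosen. In Theorem~\ref{main} the sets $E_i$ are fixed in advance, as in the hyperbolic Dehn surgery theorem.

Now let $X$ be the exterior of a link in a rational homology sphere. Let $\alpha$ be a primitive integral class with nonzero boundary on every torus, and let $\wh X$ be the closed manifold obtained by filling along the slopes of $\bd\alpha$. We call $\alpha$ \emph{exceptional} if $\wh X$ is reducible or \eqref{eq:main} fails for $\alpha$. When $\alpha$ is not exceptional, every properly norm-minimizing surface representing it caps off to a norm-minimizing surface (Lemma~\ref{easy}). We assume that $X$ is irreducible. This costs nothing in questions about the norm, which is additive under connected sum.

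\begin{corollary}\label{links}
Let $L$ be a link in a rational homology sphere in which every component has nonzero linking number with some other component. Assume that its exterior $X$ is irreducible and that no incompressible annulus joins two boundary tori. Then the exceptional classes lie in finitely many hyperplanes of $H_2(X,\bd X;\R)$.
\end{corollary}

For two components this gives finitely many exceptional classes, which is~\cite[Theorem 1.4]{miller}. For $n\geq3$ components, \cite[Theorem 1.6]{miller} assumes that all linking numbers are nonzero. It excludes a set of rays formed as a union over infinitely many slopes, and concludes that either the capped surface is norm-minimizing or an intermediate filling has degenerate norm. Corollary~\ref{links} removes the second alternative, weakens the hypotheses, and replaces that set by finitely many hyperplanes.

For two components we can also count the exceptions. According to~\cite[Theorem 1.1]{miller}, a surface in the cone on an open face which fails to stay norm-minimizing has genus one or has least genus in that cone. The resulting bounds in~\cite[\S5]{miller} grow with the linking number, the orders of the components in homology, and the determinants of the faces. None of these quantities is needed.

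\begin{theorem}\label{count}
Let $L$ be a $2$-component link with nonzero linking number in a rational homology sphere. Assume that its exterior is irreducible and has nondegenerate Thurston norm. Then the cone on each open face of the norm ball contains at most $24$ exceptional classes.

Hence if the norm ball has $v$ vertices, there are at most $25v$ exceptional classes, and at most $25v/2$ surgeries on $L$ yield $S^1\times S^2$.
\end{theorem}

The analogy with hyperbolic Dehn surgery suggests that the sets $E_i$ might have universally bounded size. Miller also asks whether the exceptions can be restricted further for links in $S^3$~\cite[Question 1.8]{miller}, where knots have none by Gabai's theorem~\cite{gabai3}. The next result rules out a universal bound even in $S^3$, and shows that Theorem~\ref{count} is optimal up to the constant. We identify $H_2(X,\bd X;\Z)$ with $\Z^2$ using the punctured Seifert surfaces of the components.

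\begin{theorem}\label{examples}
Let $\mathcal E\subset\Z^2$ be any finite set of primitive vectors. There is a $2$-component link in $S^3$, with linking number one and nondegenerate Thurston norm, such that for each $\alpha\in\mathcal E$, no properly norm-minimizing surface representing $\alpha$ caps off to a norm-minimizing surface. Moreover, at least $v/19$ primitive classes have this property, where $v$ is the number of vertices of the norm ball.
\end{theorem}

\begin{remark}
The annulus hypothesis cannot be dropped from Theorem~\ref{main}. Let $K$ be a nontrivial knot in a homology sphere, with irreducible exterior, whose $0$-surgery is $S^1\times S^2$ (see~\cite[\S1]{miller}). Let $L$ consist of $K$ and a meridian. The class of a punctured Seifert surface for $K$ has positive genus, but is represented by a sphere after filling. Twisting along the annulus between the two boundary tori produces infinitely many such classes, with distinct slopes on each torus.
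\end{remark}

We have not determined the best constant in Theorem~\ref{count}, and our count is limited to two components.

\begin{question}
What is the largest number of exceptional classes in the cone on one open face? In Theorem~\ref{main}, can $|E_i|$ be bounded in terms of the number of faces of the norm ball?
\end{question}

\subsection*{Organization}
\begin{itemize}
\item[] \textbf{Section~\ref{sec:norm}} fixes conventions and states earlier results on the norm.
\item[] \textbf{Section~\ref{sec:normal}} contains three lemmas on normal surfaces.
\item[] \textbf{Section~\ref{sec:main}} proves Theorem~\ref{main} and Corollary~\ref{links}.
\item[] \textbf{Section~\ref{sec:count}} proves Theorem~\ref{count}, using sutured manifolds.
\item[] \textbf{Section~\ref{sec:examples}} constructs the links of Theorem~\ref{examples}.
\end{itemize}

\section{The Thurston norm}\label{sec:norm}

For a compact oriented surface $S$, let $\chi_-(S)$ be the sum of $-\chi$ over the components which are not spheres or disks. The norm of an integral class is the least value of $\chi_-$ on an embedded representative. This extends to a seminorm on real homology which is the maximum of finitely many integral linear functionals~\cite{thurston}.

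\begin{definition}
A surface $S$ is \emph{norm-minimizing} if $\chi_-(S)=x([S])$ and no nonempty union of its components is nullhomologous. It is \emph{properly norm-minimizing} if in addition its boundary curves on each torus are essential and coherently oriented.
\end{definition}

Every integral class has a properly norm-minimizing representative, because capping trivial boundary curves and tubing adjacent oppositely oriented ones do not increase $\chi_-$. In an irreducible, $\bd$-irreducible manifold, norm-minimizing surfaces are incompressible. We use three further facts about compact orientable $3$-manifolds bounded by tori.

\begin{theorem}[Gabai {\cite[Corollary 6.18]{gabai1}}]\label{singular}
If a map $(S,\bd S)\to(X,\bd X)$ of a compact oriented surface represents $\alpha$, then $x(\alpha)\le\chi_-(S)$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 11.2]{lackenby}}]\label{tori}
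If $\bd X$ is incompressible and $X$ is cut along incompressible tori, then the norm of a class is the sum of the norms of its restrictions to the pieces.
\end{theorem}

\begin{theorem}[Sela {\cite[Theorem 3]{sela}}, extending Gabai~\cite{gabai2}]\label{sela}
Let $X$ be irreducible, with a boundary torus $P$. For all but finitely many slopes, filling $P$ preserves the norm of every class with zero boundary on $P$.
\end{theorem}

Theorem~\ref{sela} is the precursor of the theorem of Baker and Taylor. Recent work of Cigna~\cite{cigna} and of Ni and Wang~\cite{niwang} also concerns the filling of a single torus.

One inequality in \eqref{eq:main} is elementary; compare~\cite[Lemma 1.1]{baker}.

\begin{lemma}\label{easy}
If $X$ and $\wh X$ are irreducible and $\bd$-irreducible, then $x(\alpha)\ge x(\wh\alpha)+\sum_i|\wh\alpha\cdot K_i|$ for every integral $\wh\alpha$. If equality holds, every properly norm-minimizing surface representing $\alpha$ caps off to a norm-minimizing surface.
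\end{lemma}

\begin{proof}
Such a surface $S$ has $|\wh\alpha\cdot K_i|$ boundary curves on $P_i$, all of the filling slope. No union of components of the capped surface $\wh S$ is nullhomologous, since its restriction to $X$ would be. So $\wh S$ has no spheres or disks, and $\chi_-(\wh S)=x(\alpha)-\sum_i|\wh\alpha\cdot K_i|$.
\end{proof}

\section{Normal surfaces}\label{sec:normal}

In this section and the next, $X$ and $P_1,\dots,P_n$ are as in Theorem~\ref{main}. By Jaco and Rubinstein~\cite[Proposition 5.15 and Theorem 5.17]{jr}, $X$ has a triangulation with no normal spheres and with one vertex on each boundary torus. Fix it, and let $t$ be the number of tetrahedra.

A normal surface $Q$ has a coordinate vector $w(Q)\in\Z_{\ge0}^{7t}$ satisfying the linear matching equations $\mu(w)=0$. Every nonnegative integral solution $w\le w(Q)$ is a sum of vectors of \emph{fundamental} surfaces. These are connected, and there are finitely many of them. The \emph{length} of a normal curve is its number of normal arcs. Euler characteristic and total boundary length are linear functions $\chi(w)$ and $\len(w)$ of the coordinates.

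On a one-vertex torus, a system of essential normal curves is normally isotopic to a system of straight lines. It omits one of the three arc types, while a trivial normal curve uses all three. The curves which omit a given type are carried by an orientable train track; see~\cite{js}. Only finitely many slopes have length below a given bound.

The first lemma uses an argument of Hatcher~\cite{hatcher}, in the form given by Jaco and Sedgwick~\cite{js}.

\begin{lemma}\label{summand}
Let $Q$ be a normal surface whose boundary curves are essential. Let $V$ be a fundamental surface with $w(V)\le w(Q)$ and $\bd V\subset\bigcup_iP_i$. Then $\chi(V)\le0$. If $\chi(V)=0$ and $\bd V\ne\emptyset$, then $\bd V$ lies on one torus $P_i$ and has the same slope there as $\bd Q$.
\end{lemma}

\begin{proof}
On each torus $\bd V$ omits an arc type, so its curves are essential. Thus $V$ is not a disk. It is not a sphere or projective plane, as there are no normal spheres. So $\chi(V)\le0$.

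If $\chi(V)=0$ and $\bd V\neq\emptyset$, then $V$ is a M\"obius band or an incompressible annulus. By hypothesis $\bd V$ lies on a single $P_i$. Orient $\bd V$ and $\bd Q\cap P_i$ by a common train track. Position $Q$ and $V$ so that their normal sum is defined. Along each arc of $Q\cap V$, the regular exchange singles out a pair of opposite quadrants. At the ends of the arc it is the oriented resolution of the boundary curves. The orientation of $\bd X$ induces opposite orientations on the normal plane of the arc at its two ends, so these ends are intersection points of opposite sign. Hence $\bd V\cdot\bd Q=0$ on $P_i$, and the slopes agree.
\end{proof}

The next lemma says that a short curve cannot cut off a planar subsurface whose other boundary curves are all long.

\begin{lemma}\label{planar}
For every $c$ there is $\Lambda$ with the following property. Let $Q$ be a normal surface whose boundary curves are essential. Let $D\subset Q$ be a connected planar subsurface whose boundary consists of $N\ge1$ components of $\bd Q$ on $\bigcup_iP_i$, together with at most one curve $\delta$ in the interior of $Q$. If $\delta$ crosses the $2$-skeleton at most $c$ times, then one of the $N$ curves has length at most $\Lambda$.
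\end{lemma}

\begin{proof}
The constants $C_0,C_1,\dots$ below depend only on $c$ and the triangulation. Let $C_0$ be the largest boundary length of a fundamental surface. We may assume that each of the $N$ curves is longer than $C_0$. Let $\ell$ be their total length.

Let $w$ count the normal disks which lie in $D$ and miss $\delta$. The rest of $D$ consists of boundedly many pieces of normal disks, with boundedly many sides. Therefore
\[
\|\mu(w)\|\le C_1,\qquad |\chi(w)-\chi(D)|\le C_1,\qquad|\len(w)-\ell|\le C_1.
\]
So $\mu(w)$ is one of finitely many integral vectors $b$. For each $b$, the nonnegative integral solutions of $\mu(w)=b$ have finitely many minimal elements, by Dickson's lemma. Thus
\[
w=w_0+w(V_1)+\dots+w(V_m),
\]
where $w_0\geq0$ lies in a fixed finite set and the $V_j$ are fundamental surfaces.

Since $w(V_j)\le w\le w(Q)$, the surface $V_j$ has boundary only on tori met by $D$, and Lemma~\ref{summand} applies. The slopes of $Q$ on those tori are longer than $C_0$. So $\chi(V_j)\le0$ for all $j$, and $\chi(V_j)\le-1$ whenever $\bd V_j\neq\emptyset$. In all cases $\len(w(V_j))\le-C_0\chi(V_j)$. Summing, and using $-\chi(D)<N$, we get
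\[
\ell\le C_2-C_0\chi(D)\le(C_2+C_0)N.
\]
Take $\Lambda=C_2+C_0$.
\end{proof}

The last lemma uses the parallelity bundle, which goes back to the finiteness arguments of Kneser and Haken; compare~\cite{lackenby}.

\begin{lemma}\label{bundle}
There is a constant $c$ with the following property. Let $Q$ be an oriented normal surface whose boundary curves are essential. Let $A_0\subset\bd X$ be an annulus between adjacent, oppositely oriented curves of $\bd Q$. Then $X$ contains a connected $I$-bundle $W$ such that:
\begin{enumerate}
\item The horizontal boundary of $W$ is $W\cap Q$, and $W$ lies everywhere on the same side of $Q$. Each component of $W\cap Q$ meets $A_0$.
\item The vertical boundary of $W$ consists of annuli of $\bd X$ between adjacent curves of $\bd Q$, including $A_0$, and of \emph{frontier annuli} in the interior of $X$.
\item Each boundary curve of a frontier annulus crosses the $2$-skeleton at most $c$ times.
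\end{enumerate}
\end{lemma}

\begin{proof}
Cut $X$ along $Q$, obtaining a manifold $M$ with two copies $Q^\pm$ of $Q$ in its boundary. Each tetrahedron is cut into slabs, lying between adjacent normal disks of the same type, and some other pieces. At most $10t$ normal disks of $Q^+\cup Q^-$ face those other pieces. Let $U$ be the union of these disks.

The slabs carry compatible $I$-bundle structures. Removing from $M$ a regular neighborhood of the other pieces leaves an $I$-bundle, whose horizontal boundary is $Q^+\cup Q^-$ minus a regular neighborhood of $U$. Because $\bd Q$ is straight, the fibers in $\bd X$ are spanning arcs of the annuli between adjacent curves of $\bd Q$. So the bundle structure extends over a thin collar of all these annuli. Let $W$ be the component of the enlarged bundle containing $A_0$. Then (2) holds.

The frontier curves run along the boundary of the neighborhood of $U$, or parallel to $\bd Q$ inside that neighborhood. They cross the $2$-skeleton only near the at most $40t$ corners of the disks in $U$, a bounded number of times near each. This gives (3).

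Since $W$ is connected, each component of its horizontal boundary contains a curve of $\bd A_0$. These two curves are oppositely oriented, so they lie in the same copy $Q^\pm$. Hence $W$ embeds in $X$ and (1) holds.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $c$ from Lemma~\ref{bundle} and the corresponding $\Lambda$ from Lemma~\ref{planar}. Let $E_i$ consist of the slopes on $P_i$ of length at most $\Lambda$. Fill along slopes outside these sets, and put $K=\bigcup_iK_i$.

Surfaces in $\wh X$ will meet the filling solid tori in meridian disks. Recall that an incompressible two-sided surface in $X$ is $\bd$-incompressible unless it has a $\bd$-parallel annulus component. If it has no such component, and no spheres or disks, it can be isotoped to be normal.

\medskip\noindent\textbf{Step 1. $\wh X$ is irreducible.}
Otherwise choose an essential sphere meeting $K$ minimally, and let $Q$ be its intersection with $X$. Then $\bd Q\ne\emptyset$, since $X$ is irreducible. By minimality $Q$ is incompressible. It is not a $\bd$-parallel annulus, since the sphere is essential. Normalize $Q$ and apply Lemma~\ref{planar} with $D=Q$. Some filling slope has length at most $\Lambda$, a contradiction.

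\medskip\noindent\textbf{Step 2. Choosing a surface.}
Assume that $\wh X$ is not a solid torus, so that it is $\bd$-irreducible. It is enough to prove \eqref{eq:main} for integral $\wh\alpha$. Choose a representative $\wh Q$ minimizing $(\chi_-(\wh Q),|\wh Q\cap K|)$ lexicographically, and discard its nullhomologous components. Then $\wh Q$ is incompressible and has no spheres or disks.

The surface $Q=\wh Q\cap X$ is also incompressible. Indeed, the boundary of a compressing disk would bound a disk in $\wh Q$ meeting $K$, and exchanging the two disks would reduce $|\wh Q\cap K|$. A $\bd$-parallel annulus in $Q$ would give a nullhomologous component of $\wh Q$. So we may take $Q$ to be normal, with essential boundary curves.

\medskip\noindent\textbf{Step 3. $\wh Q$ meets each $K_i$ with constant sign.}
Suppose not. Then some $P_i$ contains an annulus $A_0$ as in Lemma~\ref{bundle}. Let $W$ be the resulting $I$-bundle. Each annulus of $W\cap\bigcup_jP_j$ bounds a cylinder $D^2\times I$ in a filling solid torus. Adding these cylinders to $W$ gives an $I$-bundle $\wh W$, with horizontal boundary $H_0\subset\wh Q$. Every component of $H_0$ meets $K$.

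Form $\wh Q'$ from $\wh Q$ by deleting $H_0$ and inserting the frontier annuli. Since $\wh W$ lies on one side of $\wh Q$, the surface $\wh Q'$ is oriented and embedded, and $\wh W$ is a homology from it to $\wh Q$. It meets $K$ in fewer points than $\wh Q$ does.

Consider a frontier annulus whose core is nullhomotopic in $\wh X$. Its two boundary curves bound disks in $\wh Q$. By Lemma~\ref{planar} and the choice of slopes, these disks miss $K$. They therefore contain no component of $H_0$, and are two components of the closure of $\wh Q\setminus H_0$. With the annulus they form a sphere component of $\wh Q'$. Discard all these spheres, which are nullhomologous by Step 1, and call the result $\wh Q''$. Let $H$ be the union of $H_0$ and the discarded disks. Then
\[
\chi(\wh Q'')=\chi(\wh Q)-\chi(H).
\]

Every component of $H$, and every component of $\wh Q''$, is either a component of $\wh Q$ or contains a curve which is essential in $\wh X$. So neither surface has a sphere or disk component. It follows that $\chi(H)\le0$ and $\chi_-(\wh Q'')\le\chi_-(\wh Q)$. This contradicts the choice of $\wh Q$.

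\medskip\noindent\textbf{Step 4. Conclusion.}
By Step 3, $Q$ has exactly $|\wh\alpha\cdot K_i|$ boundary curves on $P_i$. Hence
\[
x(\alpha)\le-\chi(Q)=x(\wh\alpha)+\sum_i|\wh\alpha\cdot K_i|.
\]
Lemma~\ref{easy} gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{links}]
The exterior is irreducible with at least two boundary tori, so these tori are incompressible. Apply Theorem~\ref{main} to all of them. The boundary map
\[
\bd_i\colon H_2(X,\bd X;\R)\to H_1(P_i;\R)
\]
is onto: a rational Seifert surface for the $i$th component gives a nonmeridional class, and one for a component linking it gives a nonzero meridional class. So the preimage of the line spanned by a slope is a hyperplane. Every exceptional class lies in one of the hyperplanes given by the slopes in $E_1,\dots,E_n$.
\end{proof}

\section{Proof of Theorem~\ref{count}}\label{sec:count}

Let $X$ be the exterior of a link as in Theorem~\ref{count}, with boundary $P_1\sqcup P_2$. Both maps $\bd_i$ are isomorphisms. In particular, closed surfaces are nullhomologous in $H_2(X,\bd X;\R)$, and a slope on either torus determines a primitive class up to sign.

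\subsection{Sutured manifolds}
We use the terminology of~\cite{gabai1}, which is reviewed in~\cite[\S3]{miller}. A sutured manifold is \emph{taut} if it is irreducible and $R_\pm(\gamma)$ are incompressible and minimize $\chi_-$ in their classes relative to $\gamma$.

\begin{theorem}[Gabai {\cite[\S3]{gabai1}}, Scharlemann {\cite[Theorem 3.6 and Lemma 4.2]{scharlemann}}]\label{sutured}
\leavevmode
\begin{enumerate}
\item Let $S$ be an oriented surface without spheres or disks in a compact orientable $3$-manifold with empty or toral boundary. Assume that $\bd S$ is essential and coherently oriented on each torus. The complementary sutured manifold is taut if and only if the ambient manifold is irreducible and $S$ is incompressible with $\chi_-(S)=x([S])$.
\item Decompose a sutured manifold along product annuli whose boundary curves do not bound disks in $R(\gamma)$. The result is taut if and only if the original is.
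\end{enumerate}
\end{theorem}

\subsection{Product disks and their graph}
The product disks below were used by Gabai, and their graph is Miller's fat-vertex graph~\cite[\S\S3--4]{miller}. The product which they span is part of the window in the sense of Agol and Zhang~\cite{agolzhang}. We build the surfaces for all classes of a cone in one picture, so that two of them can be compared.

\begin{construction}\label{boxes}
Let $\mathcal C$ be the cone on an open face. Choose properly norm-minimizing surfaces $R$ and $T$ whose classes lie on its two boundary rays. Isotope them so that their boundaries meet minimally and every circle of $R\cap T$ is essential in both. The points of $\bd R\cap\bd T$ on one torus all have the same sign, while the ends of an arc of $R\cap T$ have opposite signs. So every arc runs from $P_1$ to $P_2$.

Choose product neighborhoods $R\times[0,1]$ and $T\times[0,1]$ meeting in the \emph{boxes} $(R\cap T)\times[0,1]^2$. Let $\theta_1,\theta_2\colon X\to\R/\Z$ be their interval coordinates, extended by zero. A primitive class $\alpha\in\mathcal C$ has a positive multiple $a[R]+b[T]$ with integers $a,b\ge1$. For $0<\epsilon<1$, the level set
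\[
a\theta_1+b\theta_2\equiv-\epsilon\pmod 1
\]
is the cut-and-paste sum $aR+bT$. Its isotopy class does not depend on $\epsilon$. In each box it consists of the \emph{sheets} $a\theta_1+b\theta_2=k-\epsilon$, for $1\le k\le a+b$.

Its boundary is essential and coherently oriented, so it has no disks. A closed component is made of pieces of $R$ and $T$ bounded by essential circles, so it is not a sphere. Since $x$ is linear on the closure of $\mathcal C$, deleting the closed components leaves a properly norm-minimizing surface $S$.

Let $(M,\gamma)$ be the complementary sutured manifold to $S$. For each arc $e$ of $R\cap T$ and each $k<a+b$, join sheets $k$ and $k+1$ by a segment in the square. The product of $e$ with this segment is a product disk in $M$. We call its side on sheet $k$ an \emph{edge}. The edges form a bipartite graph on $\wh S$, whose vertices are the capping disks.
\end{construction}

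\begin{lemma}\label{valence}
If $\alpha$ is exceptional, there is a component $p$ of $\bd S$ such that the edges ending on $p$ fall into at most three parallelism classes in $S$.
\end{lemma}

\begin{proof}
A regular neighborhood of $\gamma$ and the product disks is a product, whose frontier consists of product annuli. If one boundary curve of such an annulus bounds a disk in $R(\gamma)$, then so does the other, by incompressibility. By irreducibility the annulus then cuts off a ball $D^2\times I$, which we add to the product. Call the result $F\times I$, where $F\subset S$ contains $\bd S$ and the edges. Let $\wh F\subset\wh S$ be obtained by capping off $\bd S$.

We claim that $\wh F$ has a sphere or disk component. Suppose not. Decomposing $M$ along the frontier annuli gives $(F\times I)\sqcup\Gamma$, where $\Gamma$ is taut by Theorem~\ref{sutured}. Let $\wh M$ be the complementary sutured manifold to $\wh S$. Decomposing $\wh M$ along the same annuli gives $(\wh F\times I)\sqcup\Gamma$, which is taut as well.

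The boundary curves of these annuli bound no disks in $\bd\wh M$, since an innermost such disk would be a component of $\wh F\times\bd I$ or of $R_\pm(\Gamma)$. It follows that $\wh S$ has no sphere components, and that $\wh M$ is taut. By Theorem~\ref{sutured}, $\wh X$ is irreducible and $x([\wh S])=-\chi(\wh S)$. Then $\alpha$ is not exceptional, and the claim follows.

A sphere or disk component of $\wh F$ contains a connected component of the graph. Say that it has $m_i$ vertices on $P_i$, with $m_1\ge m_2$ after relabeling. Amalgamate parallel edges, and regard the result as a graph on a sphere. All of its faces but at most one are disks in $F$. The graph is bipartite, so unless it has at most one edge, these faces have at least four sides. By Euler's formula it has fewer than $2(m_1+m_2)\le4m_1$ edges. Each edge has one end on $P_1$, so some vertex on $P_1$ has valence at most three.
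\end{proof}

\subsection{Comparing two classes}
The annulus formed by doubly parallel arcs in the next proof is a standard device in the study of Dehn fillings; see~\cite{gordon}.

\begin{proof}[Proof of Theorem~\ref{count}]
For each exceptional class in $\mathcal C$ choose a curve $p$ as in Lemma~\ref{valence}, and say that the class has \emph{type $i$} if $p\subset P_i$. Let $\alpha\ne\alpha'$ both have type $i$, with surfaces $S,S'$ and curves $p,p'$. We show that the distance $\Delta$ between the slopes of $p$ and $p'$ is at most $9$.

Construct $S$ and $S'$ with generic parameters $\epsilon\ll\epsilon'\ll1$. The two surfaces then meet only in the boxes, transversely. The last sheet of each is close to the corner $(1,1)$ of the square, and misses the other surface. So every arc of $S\cap S'$ is parallel in $S$ to an edge of $S$, and parallel in $S'$ to an edge of $S'$. All points of $\bd S\cap\bd S'$ on $P_i$ have the same sign. Thus $p$ and $p'$ meet minimally, in $\Delta$ points, and each of these is the end of a different arc of $S\cap S'$.

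Suppose $\Delta>9$. By Lemma~\ref{valence}, two of these arcs are parallel in both $S$ and $S'$. The two rectangles between them form a singular annulus from $P_1$ to $P_2$. Its boundary on $P_i$ consists of a path in $p$ and a path in $p'$, joining two distinct points of $p\cap p'$. This loop is essential, because lifts of $p$ and $p'$ to the universal cover of $P_i$ meet at most once. So the annulus represents a nonzero class, which has norm zero by Theorem~\ref{singular}. This contradicts nondegeneracy.

Hence the classes of type $i$ have distinct slopes on $P_i$, at pairwise distance at most $9$. As in~\cite[Lemma 8.2]{agol}, such slopes remain distinct in the projective line over $\Z/11$, so there are at most $12$ of them. The two types together give at most $24$ classes.

The norm ball has $v$ open faces and $v$ vertices, and each vertex ray contains one primitive class. This gives the bound $25v$. A surgery yielding $S^1\times S^2$ is the filling associated to a pair $\pm\alpha$ of exceptional classes, which gives the last statement.
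\end{proof}

\section{Links in the $3$-sphere}\label{sec:examples}

We prove Theorem~\ref{examples} in three stages. First we build surfaces with incoherently oriented boundary in the exterior of the Hopf link. Next we drill out knots which force these surfaces to be norm-minimizing. Finally we merge doubles of those knots into one component of the link.

\subsection{The surfaces}
Let $X_0=T^2\times[0,1]$ be the exterior of the positive Hopf link $H=H_1\cup H_2$, with boundary tori $P_1,P_2$. Identify $H_2(X_0,\bd X_0;\Z)$ with $H_1(T^2)=\Z^2$. Let $p(\beta)$ be the intersection number of a class $\beta$ with a meridian of $H_1$.

Enlarge $\mathcal E$ to a cyclically ordered list $\alpha_1,\dots,\alpha_{2k}$, with $k\geq3$, in which $\alpha_{j+k}=-\alpha_j$, consecutive terms form a basis of $\Z^2$, and $p(\alpha_j)=0$ for some $j$. The vertices of a large polygon in the Farey tessellation give such a list. In a flat metric on $T^2$, choose oriented closed geodesics $\ell_1,\dots,\ell_k$ representing $\alpha_1,\dots,\alpha_k$, no three through a point. Their union is a graph $G$.

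\begin{construction}
Replace each $\ell_j$ by three parallel copies in a thin band, oriented $+,-,+$. Call the resulting graph $G'$. The copies of the other geodesics cut the band of $\ell_j$ into \emph{segments}, each containing three parallel edges of $G'$. There is a \emph{long} segment for each edge of $G$, and each band has two \emph{short} segments at each crossing.

Over a segment $\sigma$ lie three oriented rectangles, the products of its edges with $[0,1]$. Tube the first to the second and the second to the third, by short disjoint tubes. Then add $g_\sigma$ small trivial handles. This gives a connected oriented surface $f_\sigma$, which we call a \emph{face}. For short segments take $g_\sigma=1$. For the long segment corresponding to an edge $e$ of $G$, choose $g_e$ with
\[
\lambda\len(e)\le2g_e-2<\lambda\len(e)+2,
\]
where $\len$ is now Euclidean length and $\lambda$ is a large constant.

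Let $Q_j$ be the union of the faces along $\ell_j$. It is a connected surface representing $\alpha_j$, with three boundary curves on each $P_i$. Put $\ell_{j+k}=-\ell_j$ and $Q_{j+k}=-Q_j$. The surfaces $Q_1,\dots,Q_k$ meet one another only in the vertical arcs over the vertices of $G'$. Let $Z_1$ be the union of $\bd X_0$ and these arcs. Let $Z$ be the union of $Z_1$ and the faces, and let $A$ be a regular neighborhood of $Z$.
\end{construction}

The tubes connect every cell of $T^2\setminus G'$ inside a band to a cell just outside that band. Hence every component of $X_0\setminus Z$ meets $P_1$ outside all the bands.

\begin{lemma}\label{inA}
If $\lambda$ is large, the following holds. Let $S\subset A$ be an oriented surface without closed components, whose boundary consists of essential curves in $\bd X_0$. Let $\beta\ne0$ be its class in $X_0$. Then $\chi(S)<0$, and
\begin{align*}
-\chi(S)&\ge-\chi(Q_j)&&\text{if }\beta=\alpha_j,\\
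-\chi(S)&\ge-\chi(Q_j)-\chi(Q_{j+1})-18&&\text{if }\beta=\alpha_j+\alpha_{j+1}.
\end{align*}
\end{lemma}

\begin{proof}
Retract $A$ to $Z$. Then $S$ represents a relative cycle $z=\sum n_\sigma f_\sigma$.

\medskip\noindent\textbf{Step 1. Cycles on $Z$.}
At a crossing of two bands, let $\sigma_0,\dots,\sigma_3$ and $\tau_0,\dots,\tau_3$ be the consecutive segments along them. Put $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,-1,1)$. The cycle conditions at the nine vertical arcs are
\[
\epsilon_b(n_{\sigma_b}-n_{\sigma_{b-1}})=-\epsilon_a(n_{\tau_a}-n_{\tau_{a-1}}),\qquad 1\le a,b\le3.
\]
So both sides are independent of $a$ and $b$. This gives $n_{\sigma_2}=n_{\sigma_0}$ and $n_{\sigma_1}=n_{\sigma_3}$, likewise for $\tau$, and $n_{\sigma_3}-n_{\sigma_0}=n_{\tau_0}-n_{\tau_3}$. Thus the coefficients of the long segments form a $1$-cycle $\bar z=\sum n_ee$ on $G$. This cycle represents $\beta$ and determines $z$.

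\medskip\noindent\textbf{Step 2. Long cycles.}
Collapse everything in $Z$ except the added handles of the long faces. This maps $Z$ to a wedge of closed surfaces of genera $g_e$. The capped surface $\wh S$ maps to the wedge with degrees $n_e$. Separate the summands by arcs, and compress $\wh S$ along the preimages of their midpoints. Kneser's degree inequality, applied to each resulting component, gives
\begin{equation}\label{eq:length}
-\chi(S)\ge\chi_-(\wh S)\ge\sum_e|n_e|(2g_e-2)\ge\lambda\len(\bar z)>0.
\end{equation}

Let $\beta$ be $\alpha_j$ or $\alpha_j+\alpha_{j+1}$, and let $\bar z_0$ be $\ell_j$ or $\ell_j+\ell_{j+1}$ accordingly. Consider the linear functional equal to $1$ on the unit vectors along $\alpha_j$ and $\alpha_{j+1}$. It is less than $1$ on the unit vectors along all other $\alpha_i$. Since $\ell_j$ and $\ell_{j+1}$ meet once, $\bar z_0$ is therefore the unique shortest cycle on $G$ representing $\beta$. Only finitely many cycles have length below a given bound, so all others are longer by some fixed $\eta>0$.

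On the other hand, $-\chi(Q_j)\le\lambda\len(\ell_j)+C$ with $C$ independent of $\lambda$. If $\lambda\eta>2C$, then \eqref{eq:length} proves the lemma unless $\bar z=\bar z_0$.

\medskip\noindent\textbf{Step 3. The shortest cycles.}
It remains to treat $z=[Q_j]$ and $z=[Q_j]+[Q_{j+1}]$. Choose a character $\rho\colon\pi_1Z\to U(1)$ which is injective on each $\pi_1P_i$ and nontrivial on every face. To find one, restrict an injective character of $\pi_1X_0$ and alter it on the added handles. Consider the pairing
\[
H^1(Z,\bd X_0;\C_\rho)\times H^1(Z,\bd X_0;\C_{\bar\rho})\to\C,\qquad(u,u')\mapsto\langle u\cup u',z\rangle.
\]
It factors through $H^1(S,\bd S;\C_\rho)$. This space has dimension $-\chi(S)$, because each component of $S$ has a boundary curve on which $\rho$ is nontrivial. So the rank of the pairing is at most $-\chi(S)$.

The twisted cohomology of $\bd Q_j$ vanishes. By duality, the corresponding pairing on $(Q_j,\bd Q_j)$ is nondegenerate, of rank $-\chi(Q_j)$.

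Let $Z_0$ be the union of $\bd X_0$ and the one or two surfaces making up $z$. We obtain $Z$ from $Z_0$ by attaching arcs and then faces, and each face $f$ has $H^2(f,\bd f;\C_\rho)\cong H_0(f;\C_\rho)=0$. Hence $H^2(Z,Z_0;\C_\rho)=0$, and the restriction
\[
H^1(Z,\bd X_0;\C_\rho)\to H^1(Z_0,\bd X_0;\C_\rho)
\]
is onto. The same holds for $\bar\rho$. For $z=[Q_j]$, the rank is therefore $-\chi(Q_j)$.

The surfaces $Q_j$ and $Q_{j+1}$ meet in nine arcs. So for $z=[Q_j]+[Q_{j+1}]$, the Mayer--Vietoris sequence shows that the image of $H^1(Z_0,\bd X_0)$ in
\[
H^1(Q_j,\bd Q_j)\oplus H^1(Q_{j+1},\bd Q_{j+1})
\]
has codimension at most $9$, for both coefficient systems. The rank is then at least $-\chi(Q_j)-\chi(Q_{j+1})-18$.
\end{proof}

\subsection{Forcing surfaces into $A$}
Fix $\lambda$ as in Lemma~\ref{inA}, and let $\Sigma=\bd A\setminus\bd X_0$.

\begin{lemma}\label{incompressible}
The manifold $A$ is irreducible, and $\Sigma$ is incompressible in $A$ and has no sphere components.
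\end{lemma}

\begin{proof}
A regular neighborhood $A_1$ of $Z_1$ consists of two copies of $T^2\times I$ joined by $1$-handles, so it is irreducible. We obtain $A$ by attaching the products $f_\sigma\times I$ along a collection $\mathcal V$ of annuli. The surface $\Sigma\cap A_1$ has one component $\Sigma_\kappa$ for each cell $\kappa$ of $T^2\setminus G'$. It consists of two copies of $\kappa$, joined by a strip at each corner. All the $\Sigma_\kappa$ and $f_\sigma$ have negative Euler characteristic, so $\Sigma$ has no spheres.

The four cells at a vertex of $G'$ are distinct, because the three copies of a geodesic cut $T^2$ into three annuli. Retract $A_1$ to $Z_1$ and collapse $P_1$ and $P_2$ to points. This maps $\Sigma_\kappa$ to a subgraph of the resulting graph by a homotopy equivalence. So each $\Sigma_\kappa$ is $\pi_1$-injective in $A_1$. It follows that $\mathcal V$ is incompressible on both sides, and that $A$ is irreducible.

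Suppose $\Sigma$ has a compressing disk, and choose one meeting $\mathcal V$ minimally. The usual innermost circle and outermost arc arguments show that it meets $\mathcal V$ only in spanning arcs. An outermost arc in the disk would give a path, in $\Sigma\cap A_1$ or in some $f_\sigma\times\bd I$, joining the two boundary curves of an annulus of $\mathcal V$. But these curves lie in different components of that surface. So the disk misses $\mathcal V$, and compresses some $\Sigma_\kappa$ or some $f_\sigma\times\bd I$. This is impossible.
\end{proof}

Myers~\cite[Theorem 6.1]{myers} proved that every compact connected orientable $3$-manifold without boundary spheres contains a \emph{simple} knot. Its exterior is irreducible and $\bd$-irreducible, and every incompressible annulus in the exterior is $\bd$-parallel.

Choose an integer $m$ greater than all the numbers $-\chi(Q_j)-\chi(Q_{j+1})$. Divide the closure of $X_0\setminus A$ into $m$ collar \emph{layers} $\Sigma\times[i-1,i]$, with $\Sigma\times0=\Sigma$, and a remaining part. Choose a simple knot in every component of every layer and of the remaining part. Let $\Theta$ be their union, and let $X_\Theta$ be the exterior of $H\cup\Theta$. By Lemma~\ref{incompressible}, $X_\Theta$ is irreducible and the levels $\Sigma\times i$ are incompressible in it.

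The link $\Theta$ misses the $Q_j$, so its components have linking number zero with $H_1$ and $H_2$. Thus each $\beta\in\Z^2$ determines a class in $X_\Theta$ with zero boundary on $\bd\nu(\Theta)$. Let $x_\Theta(\beta)$ be its norm.

\begin{lemma}\label{drilled}
The seminorm $x_\Theta$ is nondegenerate, $x_\Theta(\alpha_j)=-\chi(Q_j)$, and
\[
x_\Theta(\alpha_j+\alpha_{j+1})\ge x_\Theta(\alpha_j)+x_\Theta(\alpha_{j+1})-18.
\]
\end{lemma}

\begin{proof}
Clearly $x_\Theta(\alpha_j)\le-\chi(Q_j)$. For the lower bounds it suffices to consider nonzero integral $\beta$ with $x_\Theta(\beta)<m$. Let $S\subset X_\Theta$ be a properly norm-minimizing representative. It has no closed components, and $\bd S\subset\bd X_0$.

Isotope $S$ to meet the levels minimally. The curves of intersection are then essential in $S$, so every piece of $S$ has $\chi\le0$. Since $-\chi(S)<m$, some layer meets $S$ only in annuli. These are incompressible, hence $\bd$-parallel, and an innermost one could be pushed across a level. By minimality, $S$ misses that layer. Every component of $S$ has boundary in $A$, so $S$ lies in the union of $A$ and the earlier layers. In $X_0$ this union is again a regular neighborhood of $Z$, and Lemma~\ref{inA} applies.
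\end{proof}

\subsection{Band sums}
A class in the exterior of an oriented link in $S^3$ is determined by its values on the meridians. Let $J'$ be obtained from $J$ by an oriented band sum of two components $J_1,J_2$. We identify the classes for $J'$ with those classes $\beta$ for $J$ which take the same value $p$ on the meridians of $J_1$ and $J_2$. The use of a circle around the band in the next proof follows Gabai~\cite{gabaiband}.

\begin{lemma}\label{band}
Suppose the exterior of $J$ has nondegenerate norm $x_J$. For all but finitely many choices of the number of full twists in the band,
\[
x_{J'}(\beta)\ge x_J(\beta)+|p|\qquad\text{for all }\beta.
\]
In particular, $x_{J'}$ is then nondegenerate.
\end{lemma}

\begin{proof}
Let $c$ be a small circle around the band, bounding a disk $D$ which meets $J'$ twice. It has linking number zero with every component, and $1/q$-surgery on it twists the band. Apply Theorem~\ref{sela} to the prime summand of the exterior of $J'\cup c$ which contains $\bd\nu(c)$. For all but finitely many twistings, $x_{J'}(\beta)$ equals the norm of the corresponding class in the exterior of $J'\cup c$.

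By continuity we may assume that $\beta$ is integral and $p\neq0$. Let $S$ be a properly norm-minimizing surface for this class. It misses $\bd\nu(c)$. We may arrange that $S\cap D$ consists of circles and $|p|$ arcs. By coherence of $\bd S$, every arc joins the two punctures of $D$, so the arcs are parallel. Compress $S$ along the circles which are trivial in the punctured disk, and discard spheres. This does not increase $\chi_-$.

Now a smaller disk in $D$ contains the punctures and the arcs, and no circles. Cutting $J'$ and $S$ along this disk gives the link $J$ and a surface $S^\circ$ representing $\beta$, with $\chi(S^\circ)=\chi(S)+|p|$. Each new boundary curve meets a meridian, always with the same sign. So all boundary curves of $S^\circ$ are essential, and $S^\circ$ has no disks since $x_J$ is nondegenerate. Therefore
\[
x_J(\beta)\le-\chi(S^\circ)\le\chi_-(S)-|p|.\qedhere
\]
\end{proof}

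\begin{proof}[Proof of Theorem~\ref{examples}]
Replace each of the $r$ components $\theta$ of $\Theta$ by a Whitehead double. The double bounds a genus-one surface $F_\theta\subset\nu(\theta)$. Its exterior in $\nu(\theta)$ is the Whitehead link exterior, in which $[F_\theta]$ has norm one~\cite{thurston}. Let $J$ be the union of $H$ and these doubles. By Theorem~\ref{tori},
\[
x_J\Big(\beta+\sum_\theta p_\theta[F_\theta]\Big)=x_\Theta(\beta)+\sum_\theta|p_\theta|.
\]
This norm is nondegenerate by Lemma~\ref{drilled}.

Join $H_1$ to the doubles by $r$ disjoint bands. Choose them to cross $P_1$ outside the thin bands around the geodesics, and to miss the $Q_j$ and the interiors of the $F_\theta$. Apply Lemma~\ref{band} to the bands in turn. We obtain a $2$-component link $L\subset S^3$, with linking number one, whose norm satisfies
\begin{equation}\label{eq:L}
x(\beta)\ge x_\Theta(\beta)+2r|p(\beta)|.
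\end{equation}
In particular $x$ is nondegenerate.

Fix $j$ and put $p=p(\alpha_j)$. Tube together two adjacent, oppositely oriented boundary curves of $Q_j$ on $P_1$. Add $|p|$ parallel copies of each $F_\theta$, oriented by the sign of $p$. Join them to the $|p|$ sheets of $Q_j$ at $H_1$ by $|p|$ parallel copies of each band, reversing the cut made in Lemma~\ref{band}. The result is a connected surface $Q_j'$ in the exterior of $L$. It represents $\alpha_j$, and
\[
-\chi(Q_j')=-\chi(Q_j)+2r|p|.
\]
By Lemma~\ref{drilled}, equality holds in \eqref{eq:L} for $\alpha_j$, and $x(\alpha_j)=-\chi(Q'_j)$.

The surface $Q_j'$ has positive genus, one boundary curve on the first torus, and three on the second. Capping it off gives $x(\wh\alpha_j)\le x(\alpha_j)-4$. Because the linking number is one, a properly norm-minimizing surface $S$ for $\alpha_j$ has just two boundary curves. So $\chi_-(\wh S)\geq x(\alpha_j)-2$, and $\wh S$ is not norm-minimizing. This holds for all $2k$ classes $\alpha_j$, which include $\mathcal E$.

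It remains to count vertices. The function $|p|$ is linear on the cone spanned by $\alpha_j$ and $\alpha_{j+1}$, since $p$ vanishes on one of the listed classes. So \eqref{eq:L} and Lemma~\ref{drilled} give
\[
x(\alpha_j+\alpha_{j+1})\ge x(\alpha_j)+x(\alpha_{j+1})-18.
\]
A face of the norm ball meeting the interior of this cone is supported by an integral functional $\phi$. Associate to it the nonnegative integers
\[
u=x(\alpha_j)-\phi(\alpha_j),\qquad u'=x(\alpha_{j+1})-\phi(\alpha_{j+1}).
\]
As we pass through the faces from $\alpha_j$ to $\alpha_{j+1}$, convexity makes $u$ strictly increase and $u'$ strictly decrease. A face over $\alpha_j+\alpha_{j+1}$ has $u+u'\le18$. At most $u$ faces precede it and at most $u'$ follow it. So at most $19$ faces meet the interior of each of the $2k$ cones, and $2k\ge v/19$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agol} I.~Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. \textbf{4} (2000), 431--449.

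\bibitem{agolzhang} I.~Agol and Y.~Zhang, \emph{Guts in sutured decompositions and the Thurston norm}, arXiv:2203.12095.

\bibitem{baker} K.~L. Baker and S.~A. Taylor, \emph{Dehn filling and the Thurston norm}, J. Differential Geom. \textbf{112} (2019), 391--409.

\bibitem{cigna} A.~V. Cigna, \emph{Sutured manifold hierarchies and the Thurston norm}, arXiv:2604.19611.

\bibitem{gabai1} D.~Gabai, \emph{Foliations and the topology of $3$-manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem{gabai2} D.~Gabai, \emph{Foliations and the topology of $3$-manifolds. II}, J. Differential Geom. \textbf{26} (1987), 461--478.

\bibitem{gabai3} D.~Gabai, \emph{Foliations and the topology of $3$-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem{gabaiband} D.~Gabai, \emph{Genus is superadditive under band connected sum}, Topology \textbf{26} (1987), 209--210.

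\bibitem{gordon} C.~McA. Gordon, \emph{Boundary slopes of punctured tori in $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{350} (1998), 1713--1790.

\bibitem{hatcher} A.~E. Hatcher, \emph{On the boundary curves of incompressible surfaces}, Pacific J. Math. \textbf{99} (1982), 373--377.

\bibitem{jr} W.~Jaco and J.~H. Rubinstein, \emph{$0$-efficient triangulations of $3$-manifolds}, J. Differential Geom. \textbf{65} (2003), 61--168.

\bibitem{js} W.~Jaco and E.~Sedgwick, \emph{Decision problems in the space of Dehn fillings}, Topology \textbf{42} (2003), 845--906.

\bibitem{lackenby} M.~Lackenby, \emph{The efficient certification of knottedness and Thurston norm}, Adv. Math. \textbf{387} (2021), 107796.

\bibitem{miller} M.~Miller, \emph{The effect of link Dehn surgery on the Thurston norm}, arXiv:1906.08458.

\bibitem{myers} R.~Myers, \emph{Simple knots in compact, orientable $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{273} (1982), 75--91.

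\bibitem{niwang} Y.~Ni and Z.~Wang, \emph{On the fiberedness of surgery $3$-manifolds}, arXiv:2606.29268.

\bibitem{scharlemann} M.~Scharlemann, \emph{Sutured manifolds and generalized Thurston norms}, J. Differential Geom. \textbf{29} (1989), 557--614.

\bibitem{sela} Z.~Sela, \emph{Dehn fillings that reduce Thurston norm}, Israel J. Math. \textbf{69} (1990), 371--378.

\bibitem{thurston} W.~P. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\end{thebibliography}

\end{document}
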